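# A short proof of the reduction of parameterized termination to automaton emptiness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farzan, Kincaid and Podelski reduced the checking of a termination proof for a program with arbitrarily many threads to the emptiness of a quantified predicate automaton. We give a simpler, self-contained proof under weaker hypotheses. A single recurrence computes the assertions that are provable after a word. Soundness of the reduction follows from a short colouring argument, and the automaton is the same recurrence written in first-order logic.

## 1. Previous work and what is new

The main result of Farzan, Kincaid and Podelski [1] has three parts, stated precisely in Section 2.

- **(A) Inclusion soundness** [1, Theorem 4.2]. A proof space that certifies every lasso of a program covers every infinite trace.
- **(B) Recognizability** [1, Theorem 4.5]. A quantified predicate automaton (QPA) accepts exactly the uncertified lassos of the program.
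- **(C) Periodic counterexamples** [1, Theorem 3.8]. If some trace is not covered, then some ultimately periodic trace is not covered.

The simplest earlier proof I know of is the original one. It first proves (C), using a sketched ω-regularity argument and the theorem that inclusion of ω-regular languages is determined by ultimately periodic words. It then derives (A) from (C) and Ramsey's theorem. For (B), it constructs two automata and combines them by a Boolean closure theorem.

The present proof simplifies this in three ways.

1. We prove (A) directly for an arbitrary trace. The proof uses neither (C), nor the theory of ω-regular languages, nor Ramsey's theorem.
2. We prove (B) with one explicit automaton and no closure theorem. Its correctness is checked one row of a table at a time.
3. One lemma, Lemma 1, does all the reasoning about Hoare derivations and thread identifiers, for all three parts.

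We also drop two hypotheses of [1]: that the basis triples are "well-formed" and that their postconditions are atomic. Part (C) is no longer needed for the reduction, but we prove it too. No outside result is used. We do not treat the separate translation of temporal formulas in [1, Section 5].

**Credit.** The ingredients have classical sources.

- Colouring pairs of positions by ranking relations is the argument of Podelski and Rybalchenko [3]. Steila and Yokoyama [4] showed that it needs only a monochromatic path, which is the statement of our Lemma 2.
- The recurrence is a syntactic form of Cartesian predicate abstraction [5].
- Renaming into a few spare identifiers is familiar from register automata [6].
- Lemma 3 adapts the fact that an alternating automaton is deterministic when read in reverse [7].
- Using assertions as predicate symbols comes from [1, 2], and the colouring in Section 6 is Büchi's [8].

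## 2. Definitions and statement

**Programs.** A program P is a finite control flow graph with locations Loc, initial location ℓ₀ and edge set Σ. Each edge σ is a command leading from src(σ) to tgt(σ).

A *trace* is a sequence of letters ⟨σ:i⟩, where i ∈ ℕ = {1,2,…} is a thread identifier. An object is *over* U ⊆ ℕ if all its identifiers lie in U. Put [N] = {1,…,N}.

The set L(P) consists of the infinite traces, each over some [N], in which every thread's commands form a path from ℓ₀. The *control state* after a prefix is the tuple of the locations of the N threads.

A *lasso* is a word u#v, where u and v are finite traces and v is nonempty. Let Lasso(P) = {u#v : uv^ω ∈ L(P)}. For an infinite trace τ and m < n, write

τ⟨m,n⟩ = τ₁…τ_m # τ_{m+1}…τ_n.

**Proof spaces.** There are finitely many global variables, and finitely many local variables per thread. Assertions may mention these variables x and their copies old(x).

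We identify an assertion with the finite set of its conjuncts, called *atoms*, always including *true*. Conjunction is then union, and the combinatorial entailment of [1] is ⊇. Let E_U be the set of atoms old(x) = x, for x global or local to a thread in U.

Fix a finite set H of valid Hoare triples {φ} ⟨σ:i⟩ {ψ}. Fix also a finite set W of *ranking formulas*, that is, assertions defining a well-founded order between old and current states. Let ℋ be the closure of H under the following operations.

- *Sequencing:* from {φ} y {χ} and {χ′} y′ {ψ} with χ ⊇ χ′, infer {φ} yy′ {ψ}.
- *Conjunction:* from {φ} y {ψ} and {φ′} y {ψ′}, infer {φ∪φ′} y {ψ∪ψ′}.
- *Symmetry:* rename a triple by a permutation of ℕ.

Let 𝒲 be the set of renamings of members of W. Every regular well-founded proof space of [1] is such a pair (ℋ,𝒲).

Write φ ⊢_y ψ if ℋ contains a triple {φ′} y {ψ′} with φ′ ⊆ φ and ψ′ ⊇ ψ. For empty y, it means ψ ⊆ φ. Thus triples are read up to combinatorial entailment, as they are in the running example and the automaton of [1].

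**Certificates.** A pair (M,w) with w ∈ 𝒲 *certifies* a lasso u#v if the lasso is over [M] and, for some assertion φ,

{true} ⊢_u φ  and  φ ∪ E_[M] ⊢_v w.

Let Cert be the set of lassos certified by some pair. Let Ω be the set of infinite traces τ that have *cuts* n₀ < n₁ < … such that a single pair certifies every τ⟨n_k,n_{k+1}⟩.

These are Definitions 4.1 and 3.3 of [1]. (The former misprints the stem for the loop in its second triple.) A trace in Ω cannot be executed, since the states at its cuts would descend forever in a well-founded order.

**Automata.** A QPA consists of:

- a finite relational vocabulary Q, with a subset F;
- a sentence φ_start;
- a formula δ(q,σ)(**i**,j) for each q ∈ Q and σ ∈ Σ ∪ {#}, where the tuple **i** has the arity of q.

All these formulas are *positive*: they are built from predicates, =, ≠, true and false using ∧, ∨, ∀ and ∃.

A *configuration* is a Q-structure on a finite universe U ⊂ ℕ. On reading ⟨σ:j⟩ with j ∈ U, a configuration C may move to C′ on the same universe if C′ ⊨ δ(q,σ)(**i**,j) for every fact q(**i**) of C. The letter # is treated likewise. (In [1] it carries a dummy identifier, which our formulas ignore.)

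Words are read from right to left. A word is accepted if some run leads from a model of φ_start to a *final* configuration, meaning one in which every predicate outside F is empty.

> **Theorem.** For every P, H and W as above:
>
> **(A)** If Lasso(P) ⊆ Cert, then L(P) ⊆ Ω.
>
> **(B)** Some QPA accepts exactly Lasso(P) ∖ Cert.
>
> **(C)** If Ω contains every trace of L(P) of the form uv^ω, then L(P) ⊆ Ω.

In particular, if the automaton in (B) accepts nothing, then P terminates for every number of threads.

## 3. The recurrence

Call a renaming of a triple in H a *rule*. For U ⊆ ℕ and a word z over U, possibly containing #, define a set of atoms S_U(z) by

- S_U(ε) = {true};
- S_U(z#) = S_U(z) ∪ E_U;
- S_U(za) = ⋃ { ψ : {φ} a {ψ} is a rule over U and φ ⊆ S_U(z) }, for a = ⟨σ:j⟩.

All these atoms are over U. Fix r ≥ 1 such that every member of H or W mentions at most r identifiers. The next lemma says that the recurrence detects certificates once U has r spare identifiers.

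**Lemma 1.** Let A ⊆ U be finite sets with |U∖A| ≥ r. Let u#v be a lasso over A, and let w ∈ 𝒲.

(a) If w ⊆ S_U(u#v) and U ⊆ [M], then (M,w) certifies u#v.

(b) If (M,w) certifies u#v for some M, then w′ ⊆ S_U(u#v), where w′ is a renaming of w that depends only on w, A and U.

*Proof.* (a) Let y be a finite trace. For every assertion ψ ⊆ S_U(zy) there is an assertion χ ⊆ S_U(z) with χ ⊢_y ψ. Indeed, if y is one letter, choose for each atom of ψ a rule that produced it, and apply Conjunction. For longer y, iterate and apply Sequencing.

Applied to w, this gives χ ⊢_v w with χ ⊆ S_U(u) ∪ E_U. Applied to φ = χ∖E_U, it gives {true} ⊢_u φ. Since χ ⊆ φ ∪ E_[M], the pair (M,w) is a certificate.

(b) Write S = S_ℕ. The recurrence gives S(πz) = πS(z) for every permutation π. Every triple {φ} y {ψ} of ℋ satisfies

φ ⊆ S(z) ⟹ ψ ⊆ S(zy), for all words z,

because this property holds for H and is preserved by Sequencing, Conjunction and Symmetry. Applying it to the two halves of the certificate gives w ⊆ S(u#v).

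It remains to pass from ℕ to U. Let B be a rule or a member of 𝒲. Since B has at most r identifiers, we can swap those outside U with elements of U∖A that do not occur in B. The resulting permutation π_B makes B over U. It fixes A pointwise, and it fixes the identifiers of B already in U. In particular, it preserves S(z) for every z over A.

We show by induction on z, over A, that every atom e ∈ S(z) over U lies in S_U(z). The cases of ε and of a final # are immediate. Suppose e ∈ S(za) is produced by the rule B = {φ} a {ψ}, with φ ⊆ S(z). Then π_B φ lies in S(z) and is over U, so it lies in S_U(z) by induction. Since π_B fixes a and e, the rule π_B B puts e into S_U(za).

Finally, w′ = π_w w lies in S(u#v) and is over U. So it lies in S_U(u#v). ∎

## 4. Proof of (A)

**Lemma 2.** Colour the pairs m < n of an infinite set D ⊆ ℕ with finitely many colours. Then there are n₀ < n₁ < … in D such that all the pairs (n_k,n_{k+1}) have the same colour.

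*Proof.* Replace D by an infinite subset whose pairs use the fewest colours, and let c be one of those colours. Call m ∈ D *stuck* if no pair m < n in D has colour c. Pairs of stuck points never have colour c, so by minimality only finitely many points are stuck. Start beyond them and keep following pairs of colour c. ∎

*Proof of (A).* Let τ ∈ L(P) be over A = [N], and put U = [N+r]. Some control state occurs at an infinite set D of positions. For m < n in D, the segment between m and n can be repeated forever in the control flow graph. Hence τ⟨m,n⟩ ∈ Lasso(P) ⊆ Cert.

By Lemma 1(b), we can colour (m,n) with some w ∈ 𝒲 contained in S_U(τ⟨m,n⟩). Only finitely many members of 𝒲 are over U. So Lemma 2 gives cuts n₀ < n₁ < … whose consecutive pairs all have one colour w. By Lemma 1(a), the pair (N+r,w) certifies every τ⟨n_k,n_{k+1}⟩. Thus τ ∈ Ω. ∎

## 5. Proof of (B)

A QPA can be evaluated deterministically from left to right. For a finite U and a word z over U, define a configuration C_U(z) as follows. In C_U(ε), the predicates of F hold everywhere and the others hold nowhere. After one more letter, which may be #,

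C_U(z⟨σ:j⟩) ⊨ q(**i**)  iff  C_U(z) ⊨ δ(q,σ)(**i**,j).

**Lemma 3.** The QPA accepts z if and only if C_U(z) ⊨ φ_start for some finite U containing the identifiers of z.

*Proof.* The configurations C_U of the prefixes of z, taken in reverse order, form a run ending in a final configuration. This proves "if".

Conversely, take an accepting run with universe U. Its last configuration is contained in C_U(ε). By induction and positivity of δ, its configuration when the prefix y remains unread is contained in C_U(y). So C_U(z) contains a model of the positive sentence φ_start on the same universe, and therefore satisfies it. ∎

**The automaton.** Write each atom uniquely as p(**i**), where **i** lists its distinct identifiers in order of first occurrence and p is the remaining *template*. Introduce a predicate miss_p for each of the finitely many templates in H and W. For an atom e = p(**i**), write miss[e] for miss_p(**i**).

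The table lists all the predicates and their transition formulas. The set F consists of the predicates that are true at ε.

| Predicate | Meaning in C_U(z) | At ε | On ⟨σ:j⟩ | On # |
|---|---|---|---|---|
| stem | z contains no # | true | stem | false |
| last | z ends with a command | false | true | false |
| idle(i) | i has no command in z | true | idle(i) ∧ i≠j | idle(i) |
| at_ℓ(i) | i's commands form a path from ℓ₀ to ℓ | ℓ=ℓ₀ | (i≠j ∧ at_ℓ(i)) ∨ (i=j ∧ ℓ=tgt(σ) ∧ at_{src(σ)}(i)) | at_ℓ(i) |
| cut_ℓ(i) | z has exactly one #, and at_ℓ(i) held there | false | cut_ℓ(i) | stem ∧ at_ℓ(i) |
| miss_p(**i**) | p(**i**) ∉ S_U(z) | p is not *true* | Δ, below | false if p has the form old(x)=x, otherwise miss_p(**i**) |

For B in H or W, regard the identifiers of B as fresh variables. Let ∀_B quantify universally over pairwise distinct values for them. This quantifier is positive, since ∀_B θ abbreviates ∀**y** (⋁_{s<t} y_s=y_t ∨ θ).

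The formula Δ is the conjunction of the formulas

∀_B ( h≠j ∨ **k**≠**i** ∨ ⋁_{e∈φ} miss[e] ),

over all triples B = {φ} ⟨σ:h⟩ {ψ} in H with the given command σ, and all atoms p(**k**) ∈ ψ with the given template p. It says that every rule over U that could produce p(**i**) on ⟨σ:j⟩ lacks an atom of its precondition. This is exactly the negation of the third clause of the recurrence.

Each entry in the column "Meaning" now follows from its row by induction on z. For miss_p we claim this only for tuples of distinct identifiers. Other tuples never affect the outcome, because ∀_B excludes them.

Let φ_start be the conjunction of

1. ∃i₁…i_r ( ⋀_{s<t} i_s≠i_t ∧ ⋀_s idle(i_s) );
2. last ∧ ∀i ⋁_ℓ ( at_ℓ(i) ∧ cut_ℓ(i) );
3. ⋀_{w∈W} ∀_w ⋁_{e∈w} miss[e].

**Correctness.** Let A be the set of threads with a command in z, and evaluate these conditions in C_U(z).

Condition 1 says that |U∖A| ≥ r. In particular, U is nonempty.

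Given this, condition 2 says that z is a lasso u#v in which each thread follows a path from ℓ₀ and is at the same location after u as after uv. This is equivalent to z ∈ Lasso(P). It clearly allows v to be repeated. Conversely, if uv^ω ∈ L(P) and a thread moves in v, then both of its locations must be the source of its first command in v.

Condition 3 says that no member of 𝒲 is contained in S_U(z). Given conditions 1 and 2, Lemma 1 shows that this is equivalent to z ∉ Cert.

A universe satisfying condition 1 always exists. By Lemma 3, the automaton therefore accepts exactly Lasso(P) ∖ Cert. ∎

## 6. Proof of (C)

Let τ ∈ L(P), and choose N, U and D as in Section 4. The sets S_U(z) take only finitely many values, since there are finitely many rules over U.

Consider the following finite nondeterministic automaton on traces over [N]. It guesses a w ∈ 𝒲 over U, and after each letter it may declare a cut. Having read uv, with its latest cut after u, it stores S_U(uv) and S_U(u#v), updating both by the recurrence. Before the first cut it stores only the first set.

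At each cut but the first, it checks that the second set contains w. At every cut, it then resets the second set to the union of the first set and E_U. By Lemma 1, a trace over [N] lies in Ω exactly when it has a run with infinitely many cuts.

Colour a pair m < n in D by the set of triples (s,s′,b) for which the automaton has a run on τ_{m+1}…τ_n from state s to state s′, where the bit b records whether that run cuts. Lemma 2 gives a factorization τ = u v₀ v₁ … at positions of D, in which all the v_k have the same colour.

The trace uv₀^ω lies in L(P), hence in Ω, so it has a run with infinitely many cuts. Replace the part of this run on the k-th copy of v₀ by a run on v_k with the same triple. The result is a run on τ with infinitely many cuts. Thus τ ∈ Ω. ∎

## 7. Remarks

**Other trace languages.** The proofs of (A) and (C) work for any union of Büchi-recognizable languages, each over some [N]. Take D to be the positions at which an accepting run visits one accepting state that it visits infinitely often. This covers, for example, the fair traces of a program.

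**The spare identifiers.** They also settle two points that [1] passes over.

First, the number M in a certificate may vary with the lasso, whereas membership in Ω requires a single M. Lemma 1 supplies the uniform value N+r, and with it a finite set of colours.

Second, [1, Proposition 4.8] complements a QPA by De Morgan duality. Duality works over a fixed domain, as in Iosif and Xu [9], but a QPA chooses its finite universe. For example, take the QPA with no predicates and initial sentence ∃i∃j i≠j. Both it and its dual accept every one-thread word. Condition 1 avoids this problem, because all universes satisfying it give the same answer.
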